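\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\begin{document}

\title{Nonlinear characterizations of probability measures through independence, and pairs of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorems of Bernstein, Lukacs and Matsumoto--Yor each concern a planar map that carries a three-parameter family of product densities to product densities. We classify all smooth maps with nonvanishing partial derivatives that have this property. Up to changes of the individual variables, they are the maps that send a point on each of two conics to the other two points on their chord. They are therefore quadrirational Yang--Baxter maps or degenerations of these, and one formula gives all the laws they characterize. The starting point is a nonlinear version, valid in every dimension, of Courtade's rigidity theorem. For irreducible maps of $n$ scalar variables there are at most $n+1$ parameters, and a map attaining this bound is birational in suitable variables.
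\end{abstract}

\section{Introduction}
We first fix terminology. Throughout, $\Omega\subset\RR^n$ is open and connected, $n\ge2$, and smooth means $C^\infty$. A \emph{density} is a nonnegative, nonzero element of $L^1_{loc}(\Omega)$. It need not have finite mass. A \emph{splitting} of $\Omega$ is a smooth local diffeomorphism $(\pi,\pi'):\Omega\to\RR^m\times\RR^{n-m}$.

\begin{definition}
A density $\rho$ \textbf{splits along} $(\pi,\pi')$ if every point has a neighborhood on which
$$\rho=f(\pi)\,g(\pi')\,|\det D(\pi,\pi')|\quad\text{a.e.}$$
for some measurable $f,g\ge0$.
\end{definition}
This holds, for example, when $(\pi,\pi')$ is injective, $Z$ has density $\rho$, and $\pi(Z)$ and $\pi'(Z)$ are independent.

Given splittings $(\pi_i,\pi_i')_{i=1}^k$, let $E_i(z)$ and $E_i'(z)$ be the spaces of covectors spanned by the components of $d\pi_i(z)$ and $d\pi_i'(z)$. Our nondegeneracy condition is
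\begin{align}
\cap_{i=1}^k\big(E_i(z)\cup E_i'(z)\big)=\{0\},\qquad z\in\Omega.\label{eq:nondeg}
\end{align}
For orthogonal projections, \eqref{eq:nondeg} says that there are no independent subspaces in the sense of Courtade \cite{Courtade}. His theorem then states that a probability measure which splits along every pair is Gaussian.

Let $\cA$ be the space of smooth functions on $\Omega$ which, for each $i$, are locally of the form $a(\pi_i)+b(\pi_i')$. Let $\cQ(z)$ be the space of quadratic forms which, for each $i$, belong to $\operatorname{Sym}^2E_i(z)\oplus\operatorname{Sym}^2E_i'(z)$.

\subsection{Characterizations through nonlinear independence}

Our first result says what replaces the Gaussian family when the splittings are curved. The three theorems of this section are proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:rigid}
Assume \eqref{eq:nondeg}, and suppose that a density $\rho_0$ splits along every $(\pi_i,\pi_i')$. Then $\rho_0$ has a smooth, strictly positive version. The densities that split along every $(\pi_i,\pi_i')$ are exactly $e^\phi\rho_0$, $\phi\in\cA$. For each $z\in\Omega$, a function $\phi\in\cA$ is determined by its $2$-jet at $z$, and
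\begin{align}
\dim(\cA/\RR)\le n+\dim\cQ(z).\label{eq:bound}
\end{align}
\end{theorem}

Most classical characterizations concern scalar variables. Let $F:\Omega\to\RR^n$, $x\mapsto u$, be a smooth local diffeomorphism, and put
$$(t_1,\dots,t_{2n})=(x_1,\dots,x_n,u_1,\dots,u_n).$$
A \emph{solution} for $F$ is a density which locally satisfies
\begin{align}
\rho=\prod_{i=1}^nf_i(x_i)=|\det DF|\prod_{j=1}^nf_{n+j}(u_j)\quad\text{a.e.}\label{eq:solution}
\end{align}
When $F$ is a diffeomorphism between products of intervals, this is the equation for both $X$ and $F(X)$ to have independent coordinates.

\begin{definition}
The map $F$ is \textbf{irreducible} if, at every point, no proper nonzero space of covectors is spanned both by some of the $dx_i$ and by some of the $du_j$. If an irreducible $F$ has a solution, its \textbf{rank} is $\dim(\cA/\RR)$. Here $\cA$ refers to the $2n$ splittings that separate one $x_i$ from the other $x$'s, or one $u_j$ from the other $u$'s.
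\end{definition}
Irreducibility implies \eqref{eq:nondeg} for these splittings, since no $dx_i$ is parallel to a $du_j$. The rank is thus the number of parameters in the exponential family of solutions. For $n=2$ we write $F(x,y)=(u,v)$, and irreducibility means that $u_x,u_y,v_x,v_y$ do not vanish.

We say that a smooth map $p$ from $\Omega$ to a curve is a \emph{reparametrization of $t_i$} if locally $p=\gamma(t_i)$ for an immersion $\gamma$.

\begin{definition}
A map $F(x,y)=(u,v)$ is a \textbf{chord map} if there are real conics $Q_1,Q_2\subset\PP^2$, possibly pairs of lines, and reparametrizations $p_1,p_2,p_3,p_4$ of $x,y,u,v$ with the following property. At each point of $\Omega$ the four points $p_i$ are distinct, and they lie on a line that meets $Q_1$ exactly in $\{p_1,p_3\}$ and $Q_2$ exactly in $\{p_2,p_4\}$.
\end{definition}

The following classification is our main result.

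\begin{theorem}\label{thm:main}
Let $\Omega\subset\RR^2$ be simply connected and let $F$ be irreducible. The rank of $F$ is at most three, and the following are equivalent:
\begin{enumerate}[1)]
\item The map $F$ has a solution and has rank three.
\item After possibly interchanging $u$ and $v$, the map $F$ is a chord map.
\end{enumerate}
In this case, replace each of the four variables by a rational parameter $t$ on its conic or line. Then each factor in \eqref{eq:solution} is locally a constant multiple of
\begin{align}
|q(t)|^{-1/2}\exp\int\frac{r(t)}{q(t)}\,dt,\qquad\deg q\le4,\quad\deg r\le2,\label{eq:laws}
\end{align}
where the polynomial $q$ does not depend on the solution.
\end{theorem}

\begin{remark}
Statement 1) involves no algebraic or analytic hypothesis on $F$, and no regularity or positivity hypothesis on the densities. It holds as soon as there are four solutions that do not lie in a common two-parameter exponential family.
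\end{remark}
\begin{remark}
The threshold is sharp. Maps of rank two can depend on an arbitrary function; see Section \ref{sec:two}.
\end{remark}

Algebraic structure is forced in any number of variables.

\begin{theorem}\label{thm:many}
An irreducible map of $n$ variables has rank at most $n+1$. If the rank is $n+1$, then there are a curve $C\subset\PP^n$ of degree $2n$ and reparametrizations $p_i:\Omega\to C$ of the $t_i$ such that:
\begin{enumerate}[1)]
\item For each $z$, the points $p_1(z),\dots,p_{2n}(z)$ are distinct and form the intersection of $C$ with a hyperplane. The first $n$ of them span this hyperplane, and so do the last $n$.
\item Every irreducible component of $C$ is a real line or a real conic. Each conic carries one $p_i$ with $i\le n$ and one with $i>n$.
\end{enumerate}
In particular, $F$ becomes birational when each $t_i$ is replaced by a rational parameter of $p_i$.
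\end{theorem}

Singular laws and nonsmooth maps, such as those built from minima, are outside the scope of these results. Also, for $n\ge3$ we prove only a necessary condition.

\begin{question}
For $n\ge3$, which unions of lines and conics occur in Theorem \ref{thm:many}?
\end{question}

\subsection{Relationship to other work}

Courtade \cite{Courtade}, building on Valdimarsson's description of Brascamp--Lieb extremizers, determined the measures that split along any family of orthogonal decompositions. This contains Bernstein's theorem \cite{Bernstein}. Theorem \ref{thm:rigid} is the nonlinear counterpart, for densities, of the Gaussian part of that result. Its regularity assertion is in the spirit of J\'arai's theory of functional equations \cite{Jarai}. Counting first and second derivatives of smooth log-densities is also familiar from nonlinear independent component analysis \cite{HST}.

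Nonlinear characterizations have mostly been found one map at a time. Examples concern the gamma laws \cite{Lukacs}, the beta laws \cite{SW}, the generalized inverse Gaussian (GIG) laws \cite{LW00,CS,LW24} and the Kummer laws \cite{KV,KW}. Several of these theorems require no densities. Classifications were obtained within prescribed forms of the map by Koudou and Vallois \cite{KV}, and by Chaumont and Noack \cite{CN} in the setting of directed polymers.

The closest earlier work is that of Sasada and Uozumi \cite{SU}. They discovered that the main class of quadrirational Yang--Baxter maps on $\RR_+^2$ preserves independence, and that most known examples are specializations or limits of these maps. Those maps come from the classification of Adler, Bobenko and Suris \cite{ABS}, to whom the chord construction is due. This leaves open why the two properties occur together, and whether unrelated examples remain to be found. Theorem \ref{thm:main} answers both questions for three-parameter families. We are not aware of an earlier classification that does not prescribe the form of the map.

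Our proof uses web geometry. The elements of $\cA/\RR$ are the abelian relations of the web formed by the level sets of the $t_i$. The bound of three for planar $4$-webs is classical. So is the algebraicity of webs attaining it, which is due to Lie, with proofs by Poincar\'e and Darboux and an extension to higher dimension by Wirtinger; see \cite{Little,PP}. We include their argument in Section \ref{sec:curve}, in the form needed here. On its own, it allows any quartic curve in the plane. The new step is Section \ref{sec:jacobian}, where the Jacobian in \eqref{eq:solution} is shown to break the curve into conics and lines.

Section \ref{sec:applications} contains applications, and Section \ref{sec:proofs} contains the proofs of the three theorems.

\section{Applications}\label{sec:applications}

\subsection{Bernstein-type theorems}

The rank bound turns a verification into a characterization.

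\begin{corollary}\label{cor:converse}
Let $F$ be irreducible, and let $1,T_1,\dots,T_{n+1}$ be linearly independent smooth functions. If $e^{\theta\cdot T}\rho_0$ is a solution for all $\theta$ in a nonempty open set, then every solution is a multiple of $e^{\theta\cdot T}\rho_0$ for some $\theta\in\RR^{n+1}$.
\end{corollary}
\begin{proof}
The $T_j$ belong to $\cA$ by Theorem \ref{thm:rigid}, and they span $\cA/\RR$ by Theorem \ref{thm:many}.
\end{proof}

Each map below is known to preserve the independence of a three-parameter family, so Corollary \ref{cor:converse} proves the corresponding characterization among all laws with densities. The last column is read off from the laws: by Section \ref{sec:curve}, the homogeneous coordinates of $p_i$ are the $t_i$-derivatives of the three sufficient statistics. In the last row, $\alpha$ and $\beta$ are distinct positive numbers.

\begin{center}\small
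\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
$F(x,y)$&Laws of $X,Y$&$Q_1\cup Q_2$\\\hline
$(x+y,\ x-y)$&normal&four concurrent lines\\
$\big(x+y,\ \frac{x}{x+y}\big)$&gamma&four lines, three concurrent\\
$\big(\frac{1-y}{1-xy},\ 1-xy\big)$&beta&four lines in general position\\
$\big(\frac1{x+y},\ \frac1x-\frac1{x+y}\big)$&GIG, gamma&a conic and two tangents\\
$\big(y\frac{1+\beta xy}{1+\alpha xy},\ x\frac{1+\alpha xy}{1+\beta xy}\big)$&GIG&two conics tangent at two points
\end{tabular}
\end{center}

In \eqref{eq:laws}, the choices $q=t^2$ and $q=t(1+t)$ give the GIG and Kummer laws. A polynomial $q$ with four distinct real roots gives generalized beta laws.

\subsection{Yang--Baxter maps}

A map is \emph{quadrirational} if either of $x,u$ together with either of $y,v$ determines the other two variables rationally. Adler, Bobenko and Suris \cite{ABS} showed that the chord maps of pairs of irreducible conics have five normal forms over $\mathbb{C}$, denoted $F_I,\dots,F_V$. They also showed that the chord maps $R_{ij}$ of three such conics in a pencil satisfy the Yang--Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.

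\begin{corollary}
An irreducible planar map of rank three is quadrirational in suitable variables, after possibly interchanging $u$ and $v$. If each of the factors $f_1,f_2$ depends on all three parameters, then the map is equivalent over $\mathbb{C}$ to one of the Yang--Baxter maps $F_I,\dots,F_V$.
\end{corollary}
\begin{proof}
One point on each conic determines the chord, and hence the other two points, rationally. A factor carried by a line depends on only two parameters; see \eqref{eq:explicit}. So under the second hypothesis both conics are irreducible.
\end{proof}

\subsection{Two parameters do not give rigidity}\label{sec:two}

\begin{proposition}
Let $h:\RR\to\RR$ be a smooth bijection with $h'>0$ and $h''>0$. Define $F$ on $(0,\infty)\times\RR$ by
$$v=h^{-1}(x+h(y)),\qquad u=v-y.$$
Then $F$ is an irreducible diffeomorphism of $(0,\infty)\times\RR$ with a two-parameter family of probability solutions. Its rank is exactly two unless $h'$ and $h''$ satisfy a nontrivial polynomial relation on some interval.
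\end{proposition}
\begin{proof}
The inverse is $y=v-u$, $x=h(v)-h(v-u)$. We have $u_x=v_x=1/h'(v)$, $v_y=h'(y)/h'(v)\in(0,1)$ and $u_y=v_y-1$, so $F$ is irreducible. Moreover,
$$e^{-\alpha x}\,e^{\beta y-\alpha h(y)}\,dx\,dy=e^{-\beta u}\,e^{\beta v-\alpha h(v)}h'(v)\,du\,dv.$$
This measure is finite when $\alpha>0$ and $\inf h'<\beta/\alpha<\sup h'$. If the rank is three, then \eqref{eq:laws} shows that $dy/dt$ and $d(h(y))/dt$ are locally rational in $t$. Hence $h'$ and $h''$ are rational in $t$ as well.
\end{proof}

\subsection{Random M\"obius transformations}

Theorem \ref{thm:many} indicates where to look for further independence properties. Three lines from each ruling of a quadric in $\PP^3$ lead to the following one, which has the maximal number of four parameters.

\begin{proposition}
Let $(a_i)$ and $(c_j)$ be two triples of distinct real numbers, and let $(\alpha_{ij})$ be a doubly stochastic $3\times3$ matrix with positive entries. Let $G$ be a random real M\"obius transformation whose values $G(a_i)$ are independent, with densities proportional to $\prod_j|t-c_j|^{\alpha_{ij}-1}$. Then the variables $G^{-1}(c_j)$ are independent, with densities proportional to $\prod_i|t-a_i|^{\alpha_{ij}-1}$.
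\end{proposition}
\begin{proof}
Write $G(t)=(At+B)/(Ct+D)$ with $|AD-BC|=1$. Put $x_i=G(a_i)$, $u_j=G^{-1}(c_j)$, $d_i=Ca_i+D$ and $e_j=A-Cc_j$. Then
$$N_{ij}:=d_i(x_i-c_j)=e_j(a_i-u_j).$$
The measure $dx/\prod_{i<k}|x_i-x_k|$ is M\"obius invariant, so it is a Haar measure $dG$ on the unimodular group $PGL_2(\RR)$. Since $|x_i-x_k|=|a_i-a_k|/|d_id_k|$, we get $dx\propto\prod_id_i^{-2}\,dG$. Likewise, $du\propto\prod_je_j^{-2}\,dG$. Both product measures in the statement are therefore proportional to $\prod_{i,j}|N_{ij}|^{\alpha_{ij}-1}dG$.
\end{proof}

\subsection{Matrix-valued variables}

The matrix Lukacs theorem of \cite{BW} and the matrix Matsumoto--Yor theorem of \cite{LW00} assume strictly positive densities with two derivatives. Theorem \ref{thm:rigid} shows that the existence of densities is enough.

\begin{corollary}
Let $X,Y$ be independent random positive definite matrices with densities, and put $S=X+Y$. Suppose that $S$ is independent of $S^{-1/2}XS^{-1/2}$, or that $S$ is independent of $X^{-1}-S^{-1}$. Then both densities are smooth and strictly positive.
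\end{corollary}
\begin{proof}
Let $v$ denote the second statistic. Condition \eqref{eq:nondeg} holds if each of the pairs $(x,s)$, $(y,s)$, $(x,v)$, $(y,v)$ is a local coordinate system. This is clear for the first two pairs. For the others, recall that $K\mapsto MK+KM^T$ is invertible when $M$ has positive eigenvalues.

In the first case, $x=wvw$ and $y=w(I-v)w$, where $w=s^{1/2}$. Their derivatives in $w$ have the above form, with $M=wv$ and $M=w(I-v)$. In the second case, the pair $(x,v)$ is immediate. For $(y,v)$, use $v^{-1}=x+xy^{-1}x$, whose derivative in $x$ has the above form with $M=\frac12I+xy^{-1}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first prove Theorem \ref{thm:rigid}. Theorem \ref{thm:many} then takes two steps: we construct the curve, and we determine its components. Theorem \ref{thm:main} follows from the case $n=2$ and a direct computation.

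\subsection{Proof of Theorem \ref{thm:rigid}}

In the chart $(x,y)=(\pi_i,\pi_i')$, consider the mixed derivatives $\partial_{x_a}\partial_{y_b}$. Let $\cD$ be the list of these operators for all $i,a,b$. Then $\cA$ is the smooth kernel of $\cD$.

\begin{lemma}\label{lem:jet}
Under \eqref{eq:nondeg}, there are locally smooth matrices $A_1,A_2,B$ such that every distribution $\phi$ satisfies
\begin{align}
\nabla^3\phi=A_1\nabla\phi+A_2\nabla^2\phi+B\nabla\cD\phi.\label{eq:jet}
\end{align}
For linear splittings, $A_1=A_2=0$ and $B$ is constant. For holomorphic splittings that satisfy \eqref{eq:nondeg} over $\mathbb{C}$, the identity holds for holomorphic $\phi$, with holomorphic matrices.
\end{lemma}
\begin{proof}
An injective matrix function has a local left inverse of the same regularity. So it is enough to show that the third-order part of $\nabla\cD\phi(z)$ is an injective function of the symmetric trilinear form $T=\nabla^3\phi(z)$.

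Let $P_i$ be the projection onto $\ker d\pi_i'$ along $\ker d\pi_i$. If the third-order part vanishes, then $T(P_ia,(I-P_i)b,c)=0$ for all vectors $a,b,c$. Hence $T(P_ia,b,c)=T(a,P_ib,c)$. Moving projections between the three arguments gives
$$T(P_iP_ja,b,c)=T(a,P_ib,P_jc)=T(P_jP_ia,b,c).$$
The span $W$ of the covectors $T(\cdot,b,c)$ is therefore invariant under the transposes $P_i^*$, and these commute on $W$. If $W\ne\{0\}$, they have a common eigenvector. It lies in $E_i\cup E_i'$ for every $i$, contrary to \eqref{eq:nondeg}. Thus $T=0$.
\end{proof}

We will use two consequences of \eqref{eq:jet}. First, $\phi$ is smooth whenever $\cD\phi$ is smooth, because $\phi\in H^s_{loc}$ then implies $\phi\in H^{s+1}_{loc}$. Second, along any smooth path the $2$-jet of $\phi$ solves a linear ordinary differential equation, with a source determined by $\cD\phi$.

We cannot yet apply this to $\log\rho$, which might be infinite on a set of positive measure. The next lemma works with $w=\sqrt\rho$ instead. Let $m(z,r)$ be the mean of $w$ on the ball $B_r(z)$. When $m(z,r)>0$, let $e(z,r)$ be the root mean square of $w/m(z,r)-1$ on that ball. For $0<\theta<1$ we have
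\begin{align}
\Big|\frac{m(z,\theta r)}{m(z,r)}-1\Big|\le\theta^{-n/2}e(z,r),\qquad e(z,\theta r)\le2\theta^{-n/2}e(z,r),\label{eq:means}
\end{align}
provided that $\theta^{-n/2}e(z,r)\le1/2$.

\begin{lemma}\label{lem:decay}
Assume \eqref{eq:nondeg}, let $\rho$ split along every $(\pi_i,\pi_i')$, and let $K\subset\Omega$ be compact. There are $\theta\in(0,1/4]$ and $\epsilon,L>0$ such that
$$e(z,\theta r)\le\tfrac12e(z,r)+Lr$$
whenever $z\in K$, $r\le\epsilon$ and $e(z,r)\le\epsilon$.
\end{lemma}
\begin{proof}
The value of $\theta$ is fixed at the end and depends only on $K$ and the splittings. If the assertion fails, there are $z_j\to z_\infty$ in $K$ and $r_j\to0$ such that $e_j:=e(z_j,r_j)\to0$ and
$$e(z_j,\theta r_j)>\tfrac12e_j+jr_j.$$
By \eqref{eq:means}, $e_j>0$ and $r_j/e_j\to0$. On the unit ball, define
$$w_j(\zeta)=\frac{w(z_j+r_j\zeta)}{m(z_j,r_j)},\qquad h_j=\frac{w_j-1}{e_j}.$$
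The functions $h_j$ have mean square one.

Fix $i$, and rescale the chart $(\pi_i,\pi_i')$ in the same way. The rescaled charts converge smoothly to a linear isomorphism. We may therefore choose a fixed product box whose preimages, for large $j$, lie between $B_c$ and $B_1$. Here $c>0$ depends only on $K$ and the splittings. On this box $w_j=(1+O(r_j))p_j$, where $p_j$ is a product function, so $\|p_j-1\|_2=O(e_j)$.

Let $p_j'$ and $p_j''$ be the averages of $p_j$ over the two factors of the box, and let $\bar p_j$ be its mean. Since $p_j=p_j'p_j''/\bar p_j$, we have
$$p_j-(p_j'+p_j''-\bar p_j)=\frac{(p_j'-\bar p_j)(p_j''-\bar p_j)}{\bar p_j}.$$
The two factors on the right depend on different variables, so their product has $L^2$ norm $O(e_j^2)$. Thus $h_j$ differs from a function that is additive in the $i$th rescaled chart by $O(e_j+r_j/e_j)=o(1)$ in $L^2(B_c)$.

Let $\cD_\infty$ be the constant-coefficient system associated with the limiting linear splittings. The coefficients of the rescaled systems converge smoothly to those of $\cD_\infty$, and $(h_j)$ is bounded in $L^2$. It follows that $\cD_\infty h_j\to0$ in $H^{-2}(B_c)$. By Lemma \ref{lem:jet}, $\nabla^3h_j\to0$ in $H^{-3}(B_c)$.

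For $\chi\in C_c^\infty(B_c)$, Rellich's theorem now shows that $\chi h_j$ and $\nabla^3(\chi h_j)$ are precompact in $H^{-3}$. Hence $\chi h_j$ is precompact in $L^2$. A subsequence of $(h_j)$ therefore converges in $L^2(B_{c/2})$ to a polynomial of degree at most two, whose coefficients are bounded in terms of $c$ and $n$. Along this subsequence, for $\theta<c/2$,
$$\limsup_j e(z_j,\theta r_j)/e_j\le C(c,n)\,\theta.$$
This is a contradiction once $C(c,n)\theta<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\rho$ split along every $(\pi_i,\pi_i')$. Let $G$ be the open set of points near which $\rho$ has a smooth positive version.

We first show that $G$ is nonempty, by the usual Campanato iteration. Let $z_0$ be an $L^2$ Lebesgue point of $w$ with $w(z_0)>0$, and apply Lemma \ref{lem:decay} on a compact neighborhood of $z_0$. We can choose $r\le\epsilon$ so that, for all $z$ near $z_0$,
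$$e(z,r)+4Lr\le\delta:=\min\{\epsilon,\theta^{n/2}/10\}.$$
Induction gives $e(z,\theta^lr)\le2^{-l}\delta$ for all $l\ge0$. By \eqref{eq:means}, the ratios $m(z,\theta^lr)/m(z,r)$ stay in $[1/2,2]$. Hence $\log\rho$ is essentially bounded near $z_0$. For each $i$, it differs from an additive function by a smooth function. So $\cD\log\rho$ is smooth, and $z_0\in G$.

Suppose that $G\ne\Omega$. Since $\Omega$ is connected, some open ball contained in $G$ has a boundary point $z\in\Omega\setminus G$. Let $\nu$ be the conormal of the ball at $z$. By \eqref{eq:nondeg}, $\nu\notin E_i(z)\cup E_i'(z)$ for some $i$. Take a small box in the chart $(x,y)=(\pi_i,\pi_i')$, centered at $z=(0,0)$, on which the density factors as $f(x)g(y)$. Both coordinate planes are transverse to the sphere, so the ball contains points $(0,y_1)$ and $(x_1,0)$ of the box. The first shows that $f$ is smooth and positive near $0$, and the second shows the same for $g$. Thus $z\in G$, a contradiction.

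It follows that the logarithm of the ratio of two splitting densities lies in $\cA$. Conversely, $e^\phi\rho_0$ clearly splits when $\phi\in\cA$. The differential equation along paths shows that $\phi\in\cA$ is determined by its $2$-jet at $z$. Finally, if $d\phi(z)=0$, then the Hessian of $\phi$ at $z$ does not depend on the chart, so it belongs to $\cQ(z)$. This proves \eqref{eq:bound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}: construction of the curve}\label{sec:curve}

An element of $\cQ(z)$ corresponds to a relation $\sum_{i=1}^{2n}\kappa_i\,dt_i^2=0$. The range of the quadratic form $\sum_{i\le n}\kappa_i\,dt_i^2$ is spanned by the $dx_i$ with $\kappa_i\ne0$, and also by the $du_j$ with $\kappa_{n+j}\ne0$. By irreducibility, either all the $\kappa_i$ vanish or none does. So $\dim\cQ(z)\le1$, and the rank is at most $n+1$.

Assume from now on that $V=\cA/\RR$ has dimension $n+1$. Each $\phi\in V$ can be written locally as
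$$\phi=\sum_{i\le n}\phi_i(t_i)=-\sum_{i>n}\phi_i(t_i),$$
and the derivatives $\phi_i'$ are uniquely determined. Equality in \eqref{eq:bound} means that $\phi\mapsto d\phi(z)$ is onto, and that its kernel is spanned by an element $\phi^z$ with nonzero Hessian. In $\PP(V^*)=\PP^n$, define
$$p_i(z)=[\,\phi\mapsto\phi_i'(t_i(z))\,],\qquad H(z)=\{[\lambda]:\lambda(\phi^z)=0\}.$$
Locally, $p_i$ depends on $t_i$ alone.

The hyperplane $H(z)$ is identified with the projectivized tangent space at $z$. Under this identification, the $p_i(z)$ are the directions $\partial/\partial x_i$ and $\partial/\partial u_j$. Each group of $n$ points therefore spans $H(z)$. The points are distinct, since if $\partial/\partial x_i$ were parallel to $\partial/\partial u_j$, their common annihilator would violate irreducibility.

The numbers $\kappa_i=(\phi^z_i)''(t_i(z))$ are all nonzero. Hence $p_i$ is an immersive function of $t_i$, and it traces an arc transverse to $H(z)$. The map $z\mapsto H(z)$ is a local diffeomorphism, because intersecting with the first $n$ arcs recovers $z$ smoothly.

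\begin{lemma}\label{lem:abel}
Fix $z_0\in\Omega$. The complex Zariski closure $C$ of sufficiently short arcs through the points $p_i(z_0)$ is a curve of degree $2n$. It meets $H(z_0)$ transversally, at these points only.
\end{lemma}
\begin{proof}
Choose affine coordinates $(\xi,\eta)\in\RR^{n-1}\times\RR$ in which the points are finite and $H(z_0)=\{\eta=0\}$. Write nearby hyperplanes as $\eta=a\cdot\xi+b$, and their intersections with the arcs as $(\xi_i,\eta_i)$. Differentiating this equation shows that $dt_i$ is a nonzero multiple of $\xi_i\cdot da+db$.

Choose $\phi\in V$ with every $\phi_i'$ nonzero at $z_0$. On a small box in the variables $(a,b)$, write
$$d\phi_i=g_i\,(\xi_i\cdot da+db),\qquad g_i\ne0.$$
For a multi-index $\gamma$, the form $\xi_i^\gamma\,d\phi_i$ is closed, since it depends only on $t_i$. The moments $M_\gamma=\sum_ig_i\xi_i^\gamma$ therefore satisfy
$$\partial_bM_{\gamma+e_k}=\partial_{a_k}M_\gamma,\qquad M_0=0.$$
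By induction, each $M_\gamma$ is a polynomial in $b$ of degree less than $|\gamma|$.

Fix a small $a$, and choose a linear function $\zeta$ of $\xi$ whose values $\zeta_i$ at the $2n$ points are distinct. Put $P(T)=\prod_i(T-\zeta_i)$, and let $R$ be the vector polynomial of degree less than $2n$ with $R(\zeta_i)=\xi_i$. Their coefficients solve the linear systems
$$\sum_ig_i\zeta_i^jP(\zeta_i)=0,\qquad\sum_ig_i\zeta_i^jR(\zeta_i)=\sum_ig_i\zeta_i^j\xi_i,\qquad0\le j<2n.$$
All entries of these systems are linear combinations of moments. The matrix $(\sum_ig_i\zeta_i^{j+l})_{j,l<2n}$ is invertible by its Vandermonde factorization. So the coefficients of $P$ and $R$ are rational in $b$.

Substitute $b=\eta-a\cdot\xi$ and clear denominators. The relations $P(\zeta)=0$ and $\xi=R(\zeta)$ then hold on the arcs, and hence on $C$. Thus, for all but finitely many complex $b$, the hyperplane $(a,b)$ contains at most $2n$ affine points of $C$. No component of $C$ lies in one of the hyperplanes $(a,b)$, since each of them meets the arcs in a finite set. Also, $C$ has no isolated points. So $C$ is a curve.

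The same short arcs work for every small $a$. Choosing $a$ so that these hyperplanes miss the points of $C$ at infinity gives $\deg C\le2n$. Finally, $H(z_0)$ contains $2n$ distinct points of $C$ and no component of $C$. B\'ezout's theorem completes the proof.
\end{proof}

A component of degree $d$ therefore contains exactly $d$ of the arcs, and so it is defined over $\RR$. The curve $C$ is locally independent of $z_0$, hence the same throughout $\Omega$. This proves statement 1) of Theorem \ref{thm:many}.

\subsection{Proof of Theorem \ref{thm:many}: the components}\label{sec:jacobian}

So far we have used only the space $\cA$. We now use the existence of a solution.

The function $\eta$ from the last proof is a local coordinate on each arc, so we may take $t_i=\eta(p_i)$. Equation \eqref{eq:solution} is preserved by changes of the individual variables, and its factors are smooth and positive by Theorem \ref{thm:rigid}. Near $z_0$ it gives
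\begin{align}
J:=\frac{dt_{n+1}\wedge\dots\wedge dt_{2n}}{dt_1\wedge\dots\wedge dt_n}=\pm\exp\sum_{i=1}^{2n}\psi_i(t_i)\label{eq:J}
\end{align}
with smooth functions $\psi_i$. We will continue this identity until two points of the same group collide.

Consider complex hyperplanes transverse to $C$, together with an ordering of their $2n$ intersection points. These form a finite covering of a Zariski open subset of the dual projective space. Let $\cX$ be the connected component containing our real configurations. Let $\cX^\circ\subset\cX$ be the set on which all $t_i$ are finite, both groups of $n$ are local coordinates, and no $dt_i$ of one group is parallel to a $dt_j$ of the other. It contains $z_0$ and is the complement of a proper algebraic subset, so it is connected.

\begin{lemma}\label{lem:continue}
The functions $\psi_i(t_i)$ are analytic near $z_0$, and they continue holomorphically along every path in $\cX^\circ$.
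\end{lemma}
\begin{proof}
Put $\psi=\sum_{i\le n}\psi_i(t_i)$. Its mixed derivatives vanish in the first chart, and they equal those of $\log J$ in the second. So $\cD\psi$ is the restriction of a holomorphic function on $\cX^\circ$.

On a small complex ball in $\cX^\circ$, the identity \eqref{eq:jet} gives a linear differential equation for the $2$-jet along each segment from a base point. Its solution exists on the whole segment and depends holomorphically on the endpoint. This first extends $\psi$ to a complex neighborhood of $z_0$. It then extends any germ of solution to the whole of any such ball, and the extension solves the same system by the identity theorem. Thus $\psi$ continues along every path. The forms $d\psi_i$ are the components of $d\psi$ in the first chart and of $d\log J-d\psi$ in the second, so they continue too.
\end{proof}

We need the following classical facts \cite[Chapter 1]{GKZ}. Let $C_0$ be an irreducible complex projective curve other than a line. The closure $C_0^\vee$ of its set of tangent hyperplanes is an irreducible hypersurface whose dual is $C_0$. A general member of $C_0^\vee$ is tangent at a single point, with contact of order two. In particular, $C_0^\vee$ is not a hyperplane, so its members have no common point. Also, different curves have different duals.

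\begin{lemma}\label{lem:components}
No component of $C$ carries two of $p_1,\dots,p_n$, or two of $p_{n+1},\dots,p_{2n}$.
\end{lemma}
\begin{proof}
By symmetry, suppose that $p_1$ and $p_2$ lie on a component $C_0$. Its degree is then at least two. A general $H_0\in C_0^\vee$ has one simple tangency with $C_0$ and is transverse to $C$ elsewhere.

The triples $(H,p_1,p_2)$ with distinct $p_1,p_2\in H\cap C_0$ form a projective bundle over the complement of the diagonal in $C_0\times C_0$. This variety is irreducible. Its open part where $H$ is transverse to $C$ is therefore connected, and $\cX$ covers all of that part. So $\cX$ contains configurations, with $H$ near $H_0$, in which $p_1$ and $p_2$ are the two points near the tangency.

Let $s$ be a square root of the local discriminant of these two points. Then $s^2$ is part of a coordinate system $(s^2,\tau)$ near $H_0$, in which $C_0^\vee=\{s=0\}$. All the $p_i$ are holomorphic in $(s,\tau)$. The substitution $s\mapsto-s$ interchanges $p_1$ and $p_2$ and fixes the other points. Hence the nonzero meromorphic function $J$ satisfies $J(-s,\tau)=-J(s,\tau)$. For general $\tau$, it follows that
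\begin{align}
J(s,\tau)\to0\quad\text{or}\quad J(s,\tau)\to\infty\qquad\text{as }s\to0.\label{eq:odd}
\end{align}

On the other hand, no $p_i$ is constant on $\{s=0\}$, since the members of $C_0^\vee$ have no common point. Also, $\eta$ is nonconstant on every component of $C$. So, near a general point of $\{s=0\}$, each $t_i$ is finite and $ds\wedge dt_i\ne0$. Moreover, all nearby points with $s\ne0$ belong to $\cX^\circ$.

By Lemma \ref{lem:continue}, the identity \eqref{eq:J} continues to the universal cover of this punctured neighborhood, and the relations $d\psi_i\wedge dt_i=0$ persist there. Fix $i$, and take a small polydisc in a coordinate system that includes $s$ and $t_i$. On the universal cover of its part $\{s\ne0\}$, the level sets of $t_i$ are connected. Hence $\psi_i$ is a holomorphic function of $t_i$ alone on a full disc. In particular, it stays bounded as $s\to0$ along a ray with $\tau$ fixed. This holds for every $i$, so \eqref{eq:J} contradicts \eqref{eq:odd}.
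\end{proof}

A component of degree $d$ carries $d$ of the points, so Lemma \ref{lem:components} gives statement 2) of Theorem \ref{thm:many}. Each component has real points, and hence a real rational parametrization.

The hyperplane $H$ is a rational function of $p_1,\dots,p_n$. Each remaining point is the intersection of $H$ with a line, or the second intersection of $H$ with a conic on which the first is known. It is therefore rational in $p_1,\dots,p_n$. The same holds with the two groups interchanged. This completes the proof of Theorem \ref{thm:many}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

The rank bound is the case $n=2$ of Theorem \ref{thm:many}.

\medskip
\noindent 1)$\Rightarrow$2): By Theorem \ref{thm:many}, $C$ is a plane quartic made of lines and conics. Each conic carries one of $p_1,p_2$ and one of $p_3,p_4$. After possibly interchanging $u$ and $v$, we can group the components into a conic $Q_1$ carrying $p_1,p_3$ and a conic $Q_2$ carrying $p_2,p_4$.

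\medskip
\noindent 2)$\Rightarrow$1): Work locally, in affine coordinates where the four points are finite and the chord is $\eta=a\xi+b$. Let $Q_1,Q_2$ also denote quadratic equations of the conics. Write $\xi_{ij}=\xi_i-\xi_j$ and
\begin{align*}
Q_1(\xi,a\xi+b)&=c_1(\xi-\xi_1)(\xi-\xi_3),\\
Q_2(\xi,a\xi+b)&=c_2(\xi-\xi_2)(\xi-\xi_4).
\end{align*}
Let $P(\xi)$ be the product of these two polynomials. At the smooth points of the quartic $Q_1Q_2=0$, there is a nonvanishing form
$$\omega=\frac{d\xi}{\partial_\eta(Q_1Q_2)}=-\frac{d\eta}{\partial_\xi(Q_1Q_2)}.$$
Differentiating $P(\xi_i)=0$ shows that its pullback by $p_i$ is
$$\omega_i=-\frac{\xi_i\,da+db}{P'(\xi_i)}.$$
Lagrange interpolation gives $\sum_i\xi_i^l/P'(\xi_i)=0$ for $l=0,1,2$. Hence every affine function $\ell$ satisfies Abel's relation
\begin{align}
\sum_{i=1}^4\ell(p_i)\,\omega_i=0.\label{eq:abel}
\end{align}

It remains to produce one solution. The formula for $\omega_i$ gives
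$$|\xi_{12}|\,|\omega_1\wedge\omega_2|=\frac{|da\wedge db|}{(c_1c_2)^2|\xi_{13}\xi_{14}\xi_{23}\xi_{24}|}=|\xi_{34}|\,|\omega_3\wedge\omega_4|.$$
We also have
\begin{align*}
|Q_2(p_1)Q_1(p_2)|&=|c_1c_2\,\xi_{14}\xi_{23}|\,\xi_{12}^2,\\
|Q_2(p_3)Q_1(p_4)|&=|c_1c_2\,\xi_{14}\xi_{23}|\,\xi_{34}^2.
\end{align*}
Let $\sigma$ be the measure $|Q_2|^{1/2}|\omega|$ on $Q_1$ and $|Q_1|^{1/2}|\omega|$ on $Q_2$. The last two displays say that $F$ locally carries $\sigma\otimes\sigma$ to $\sigma\otimes\sigma$. By \eqref{eq:abel}, each $\ell$ then gives a solution whose factors are
\begin{align}
e^{\int\ell\omega}\sigma\ \text{ for }p_1,p_2,\qquad e^{-\int\ell\omega}\sigma\ \text{ for }p_3,p_4.\label{eq:explicit}
\end{align}

The arcs traced by $p_1$ and $p_2$ are transverse to the chord, so no nonzero $\ell$ vanishes on both. Thus \eqref{eq:explicit} has three parameters. By the rank bound, it contains all local solutions up to constant factors. Every germ of a solution consequently extends uniquely along each path. Since $\Omega$ is simply connected, the germs extend to $\Omega$, and $F$ has rank three.

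\medskip
Finally, we derive \eqref{eq:laws} for the factors carried by $Q_1$; the case of $Q_2$ is the same. Suppose first that $Q_1$ is irreducible. Parametrize it by $(\xi,\eta)=(X/Z,Y/Z)$, where $X,Y,Z$ are polynomials in $t$ of degree at most two. Then $d\xi/\partial_\eta Q_1$ is a constant multiple of $dt/Z$. Also, $Q_2=q/Z^2$ and $\ell=r/Z$, with $\deg q\le4$ and $\deg r\le2$. Up to constants, $\ell\omega=r\,dt/q$ and $\sigma=|q|^{-1/2}dt$.

If $Q_1=LL'$ is a pair of lines, parametrize $L$ by $X,Y,Z$ of degree at most one. Then $d\xi/\partial_\eta L$ is a constant multiple of $dt/Z^2$. On this line, $L'=\lambda/Z$, $Q_2=q_0/Z^2$ and $\ell=r_0/Z$, where $\deg\lambda,\deg r_0\le1$ and $\deg q_0\le2$. The same formulas then hold with $q=\lambda^2q_0$ and $r=\lambda r_0$.\qed

\end{document}
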